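\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathfrak{W}^+}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title[The Witt action from two exact sequences]
{The Witt algebra action on triply graded link homology follows from two exact sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

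\begin{document}

\begin{abstract}
Khovanov and Rozansky proved that the vector fields $x^{m+1}\frac{d}{dx}$, $m\geq 0$,
act on triply graded link homology, and that the action comes from a link invariant in a
derived category. We give a short proof, in which truncation of a complex yields the
equivariant braid relations and a long exact sequence yields the second Markov move.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Rouquier~\cite{Ro1} assigned to a braid a complex of Soergel bimodules, and
Khovanov~\cite{Kh} showed that Hochschild homology turns this complex into the triply
graded link homology of~\cite{KR1}. The construction is built from the ring $\Q[x]$.
Khovanov and Rozansky~\cite{KR2} proved that it inherits infinitesimal symmetries from this
ring: the positive half $\W$ of the Witt algebra acts on the homology of a framed link.
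Their theorem has been adapted to $p$-differentials by Qi and Sussan~\cite{QS} and to
$\mathfrak{gl}_N$ homology by Gu\'erin and Roz~\cite{GR1,GR2}.

It is easy to put an action on the complexes. The work lies in proving its invariance,
because the usual homotopy equivalences need not commute with $\W$. In~\cite{KR2} each move
has its own computation. For the Reidemeister moves one finds the action on the summands of
double and triple products of bimodules. To slide a variable through a crossing one
compares two Koszul resolutions after modifying a connection. For the second Markov move
one computes partial traces. The papers~\cite{QS,GR1} also proceed move by move.

We replace these computations by two short exact sequences, \eqref{eq:plus}
and~\eqref{eq:minus}, which relate an elementary Soergel bimodule to the identity bimodule
and the transposition bimodule. The sequences determine the homology of the complex of a
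braid word. If the word represents the trivial braid, then the complex is homotopy
equivalent to its homology, and truncation realizes this equivalence by maps that respect
all additional structure. The equivariant braid relations and the sliding of variables
follow together. The long exact sequences in Hochschild homology of the same two sequences
give the second Markov move.

Several ingredients are due to others. The complexes, their connections and the statements
to be proved come from~\cite{KR2}. The idea of controlling a Rouquier complex through its
invertibility and its homology is Rouquier's~\cite[\S3.3]{Ro1}, who used it to make his
homotopy equivalences canonical. Gorsky, Hogancamp and Mellit~\cite[\S4]{GHM} use
invertibility in a similar spirit for actions of a dg algebra. Both exact sequences occur
in Rouquier's proof of Markov invariance~\cite{Ro2}, together with a splitting over a
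smaller polynomial ring. The Koszul argument for the first Markov move is standard;
see~\cite{MSV}. Our contribution is the use of truncation in Lemma~\ref{lm:trivial} and
the proof of Lemma~\ref{lm:markov}, which needs no splitting of bimodules.

\subsection{Notations and definitions}
The Lie algebra $\W$ has a basis $L_m$, $m\geq0$, with $[L_k,L_m]=(m-k)L_{k+m}$. It acts
by derivations on every polynomial ring in this paper, by the rule $L_mu=u^{m+1}$ for each
variable $u$. For a list of variables $\bx$ put $\U_{\bx}=\Q[\bx]\rtimes U(\W)$. Thus a
$\U_{\bx}$-module is a $\Q[\bx]$-module with a $\W$-action that obeys the Leibniz rule.

A sequence of polynomials $\bc=(c_m)_{m\geq0}$ is \emph{flat} if
$L_kc_m-L_mc_k=(m-k)c_{k+m}$. In that case replacing $L_m$ by $L_m+c_m$ turns a module $M$
into a new module $M\tw{\bc}$. The sequences we need are
\[
\pi_m(u,v)=\sum_{j=0}^m u^jv^{m-j},\qquad \pi'_m(u)=\pi_m(u,u)=(m+1)u^m .
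\]
The first one satisfies
\begin{equation}\label{eq:pi}
L_m(u-v)=\pi_m(u,v)\,(u-v).
\end{equation}
Applying $[L_k,L_m]$ to $u-v$ shows that $\bpi(u,v)$ is flat, and setting $v=u$ shows that
$\bpi'(u)$ is flat.

When we work with $n$ strands, $R=\Q[x_1,\dots,x_n]$. An \emph{equivariant bimodule} is a
$\U_{\bx,\by}$-module, where $x_i$ and $y_i$ denote left and right multiplication by
$x_i\in R$. The algebra $\W$ acts on tensor products by the Leibniz rule.

\subsection{Relative derived categories}
Let $\ba$ be a list of extra variables, possibly empty. A homomorphism of bounded complexes
of $\U_{\ba,\bx,\by}$-modules is a \emph{relative equivalence} if it is a homotopy
equivalence of complexes of $\Q[\bx,\by]$-modules. The homotopy inverse is not required to
commute with $\W$ or with $\ba$. We write $C\simeq C'$ if $C$ and $C'$ are joined by a
chain of relative equivalences. Inverting these maps gives the \emph{relative derived
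category}. Tensoring over $R$ with a bounded complex, on either side, preserves $\simeq$,
because it preserves homotopy equivalences.

The nested category of~\cite[\S1.3]{KR2} consists of complexes whose terms lie in the
derived category of $\U_{\ba,\bx,\by}$-modules. In it one inverts the maps that become
homotopy equivalences over the derived category of $\Q[\bx,\by]$-modules. A relative
equivalence is such a map, so $C\simeq C'$ implies that $C$ and $C'$ are isomorphic in the
nested category as well.

\subsection{Gradings}
There are three gradings, with upward shifts denoted by $q$, $a$ and $t$. Variables have
$q$-degree $2$, and $L_m$ has $q$-degree $2m$. The $k$-th Hochschild homology is placed in
$a$-degree $-k$. The $t$-degree is the cohomological degree of our complexes. Half-integer
powers of $a$ and $t$ occur only as overall shifts. They multiply under tensor products and
do not affect signs.

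\subsection{Results}
Section~\ref{s:words} recalls the complex $F(\beta)$ of equivariant bimodules that is
attached in~\cite{KR2} to a braid word $\beta$. Extra variables act on $F(\beta)$ once they
are placed at points of the braid diagram. We prove the following.

\begin{enumerate}
\item Up to $\simeq$, the complex $F(\beta)$ depends only on the braid and on the strands
that carry the extra variables (Theorem~\ref{th:braid}).
\item Place a variable $\lambda_i$ on the $i$-th component of the closure of $\beta$. The
termwise Hochschild homology of $F(\beta)$, suitably shifted, is an invariant of the framed
oriented link in the derived category of $\U_{\bl}$-modules. Adding a unit of framing to
the $i$-th component applies the functor $\tw{-\bpi'(\lambda_i)}$ (Theorem~\ref{th:link}).
\end{enumerate}

These statements contain the two main results of~\cite{KR2}, Theorems~4.1 and~5.6, as well
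as Theorems~1.2 and~1.3 there on strand variables.\footnote{Numbers refer to the arXiv
version of May 2013. Our sign for the change of framing agrees with \S1.7 and Theorem~5.9
of that version; its Theorem~5.6 is printed with the opposite sign.} Besides textbook
homological algebra we use the theorems of Alexander and Markov, and Rouquier's braid
relations for ordinary bimodules. None of these involves $\W$, and we include a proof of
Rouquier's relations in \S\ref{ss:rouquier}.

\section{Preliminaries}

\subsection{Simplifying a complex by truncation}
\begin{lemma}\label{lm:trunc}
Let $C$ be a bounded complex of $\U_{\ba,\bx,\by}$-modules. Suppose that, as a complex of
$\Q[\bx,\by]$-modules, it is homotopy equivalent to a single module in degree zero. Then
$C\simeq H^0(C)$.
\end{lemma}
\begin{proof}
Let $\tau C$ be the subcomplex $[\cdots\to C^{-2}\to C^{-1}\to\ker d^0]$. The inclusion and
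the projection
\[
C\longleftarrow\tau C\longrightarrow H^0(C)
\]
are homomorphisms of complexes of $\U_{\ba,\bx,\by}$-modules. They are natural in the
underlying complex of $\Q[\bx,\by]$-modules, and both $\tau$ and $H^0$ preserve homotopy
equivalences. To check that the two maps are homotopy equivalences over $\Q[\bx,\by]$, we
may therefore replace $C$ by a module in degree zero. Then both maps are the identity.
\end{proof}

\subsection{Koszul complexes and Hochschild homology}
By~\eqref{eq:pi}, multiplication by $u-v$ is an equivariant map $q^2M\tw{\bpi(u,v)}\to M$.
The iterated cone of such maps, for differences $u_1-v_1,\dots,u_k-v_k$, is the Koszul
complex
\[
K_{\mathbf u-\mathbf v}(M)=M\otimes\Lambda[\theta_1,\dots,\theta_k],\qquad
d\theta_i=u_i-v_i,\qquad L_m\theta_i=\pi_m(u_i,v_i)\,\theta_i .
\]
Each $\theta_i$ has $q$-degree $2$ and $a$-degree $-1$. We use three standard properties.
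\begin{enumerate}
\item[(K1)] Each $u_i-v_i$ acts by zero on the homology.
\item[(K2)] Suppose that some of the differences form a regular sequence on $M$, with
quotient $M'$. Then the projection onto the Koszul complex of $M'$ for the remaining
differences is a quasi-isomorphism.
\item[(K3)] A short exact sequence of modules gives a long exact sequence in homology.
\end{enumerate}
The maps in (K2) and (K3) commute with $\W$. They are also natural for homomorphisms of the
underlying modules over the polynomial ring, so they commute with any further variables
that act.

The \emph{Hochschild homology} $\HH(M)$ of an equivariant bimodule is the homology of
$K_{\bx-\by}(M)$. It agrees with the homology of the derived tensor product of $M$ with the
diagonal, which is the definition in~\cite{KR2}. Indeed, a free $\U_{\bx,\by}$-resolution
$P$ of $M$ is free over $\Q[\bx,\by]$, so there are equivariant quasi-isomorphisms
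$P/(\bx-\by)P\leftarrow K_{\bx-\by}(P)\to K_{\bx-\by}(M)$.

We apply $\HH$ to complexes term by term. It commutes with the twists $\tw{\bc}$. Since it
is an additive functor of the underlying bimodule, it turns relative equivalences into
quasi-isomorphisms of complexes of $\U_{\ba,\bx}$-modules.

\section{Categorification of braid words by equivariant bimodules}\label{s:words}

\subsection{Elementary bimodules}
Let $R^i\subset R$ be the ring of polynomials symmetric in $x_i$ and $x_{i+1}$. It is
preserved by $\W$, so $B_i=R\otimes_{R^i}R$ is an equivariant bimodule. It is free of rank
two over $R$ on either side, and as a ring
\[
B_i=R[y_{i+1}]\big/\big((y_{i+1}-x_i)(y_{i+1}-x_{i+1})\big).
\]
Here $y_i=x_i+x_{i+1}-y_{i+1}$, and $y_j=x_j$ for $j\neq i,i+1$. Setting $y_{i+1}=x_{i+1}$
gives the identity bimodule $R$. Setting $y_{i+1}=x_i$ gives the \emph{transposition
bimodule} $X_i$, in which also $y_i=x_{i+1}$.

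Put $\bpi^i=\bpi(x_i,x_{i+1})$. The factorization of the defining relation yields two exact
sequences
\begin{align}
0\longrightarrow q^2R\tw{\bpi^i}\xrightarrow{\ \chi_+\ }B_i\xrightarrow{\ \varphi\ }X_i
\longrightarrow0,&\qquad \chi_+(1)=y_{i+1}-x_i,\label{eq:plus}\\
0\longrightarrow q^2X_i\tw{\bpi^i}\xrightarrow{\ \psi\ }B_i\xrightarrow{\ \chi_-\ }R
\longrightarrow0,&\qquad \psi(1)=y_{i+1}-x_{i+1},\label{eq:minus}
\end{align}
where $\varphi$ and $\chi_-$ are the quotient maps. The maps $\chi_+$ and $\psi$ are
equivariant by~\eqref{eq:pi}, because $y_{i+1}$ acts on $\chi_+(1)$ as $x_{i+1}$ and on
$\psi(1)$ as $x_i$.

\subsection{Complexes of marked words}
The complexes of the positive and negative crossings are
\begin{equation}\label{eq:F}
\begin{aligned}
F(\sigma_i)&=(at)^{-1/2}\Big[\,q^2R\xrightarrow{\ \chi_+\ }t\,B_i\tw{-\bpi^i}\,\Big],\\
F(\sigma_i^{-1})&=(at)^{1/2}q^{-2}\Big[\,t^{-1}B_i\xrightarrow{\ \chi_-\ }R\,\Big].
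\end{aligned}
\end{equation}
For a word $\beta$ in the letters $\sigma_i^{\pm1}$, let $F(\beta)$ be the tensor product
over $R$ of the complexes of its letters. All terms are free on both sides, so this is also
the derived tensor product.

The diagram of $\beta$ has a \emph{level} between any two consecutive letters and one at
each end, and every level meets the strands in $n$ points. The $j$-th point of a level acts
on $F(\beta)$ by multiplication by $x_j$ at the corresponding place in the tensor product.
A \emph{marking} of $\beta$ places each variable of a list $\ba$ at one such point. It
makes $F(\beta)$ a complex of $\U_{\ba,\bx,\by}$-modules.

We number strands by their left endpoints. Two marked words are \emph{isotopic} if they
represent the same braid and each variable lies on the same strand in both.

\section{Equivariant categorification of the braid group}

\subsection{Main theorem}
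\begin{theorem}\label{th:braid}
If the marked words $\beta$ and $\beta'$ are isotopic, then $F(\beta)\simeq F(\beta')$. In
particular, on unmarked words $F$ descends to a unique homomorphism from the braid group to
the monoid of isomorphism classes in the relative derived category.
\end{theorem}

We deduce this from the corresponding fact about ordinary bimodules.

\begin{theorem}[{Rouquier~\cite[Proposition~3.2, Lemma~3.3]{Ro1}}]\label{th:rouquier}
If $\gamma$ represents the trivial braid, then $F(\gamma)$ is homotopy equivalent to $R$ as
a complex of graded $\Q[\bx,\by]$-modules.
\end{theorem}

\begin{lemma}\label{lm:trivial}
If a marked word $\gamma$ represents the trivial braid, then $F(\gamma)\simeq R$, where a
variable that marks the $j$-th strand acts on $R$ as $x_j$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:rouquier} and Lemma~\ref{lm:trunc}, it suffices to compute the homology
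of $F(\gamma)$. The sequences~\eqref{eq:plus} and~\eqref{eq:minus} give equivariant
quasi-isomorphisms
\[
F(\sigma_i)\longrightarrow(t/a)^{1/2}X_i\tw{-\bpi^i},\qquad
(t/a)^{-1/2}X_i\tw{\bpi^i}\longrightarrow F(\sigma_i^{-1}).
\]
All the bimodules here are free on both sides, so we may apply these maps to the factors of
$F(\gamma)$ one at a time. The resulting quasi-isomorphisms commute with multiplication at
every level. Hence the homology of $F(\gamma)$ is a tensor product of shifted and twisted
transposition bimodules.

This product is a free left $R$-module on the generator $v=1\otimes\dots\otimes1$, and
every point of the $j$-th strand acts on it as $x_j$. A crossing of sign $\epsilon$ between
strands $j$ and $k$ contributes $(t/a)^{\epsilon/2}$ to the shift and
$-\epsilon\,\pi_m(x_j,x_k)\,v$ to $L_mv$. The sum of the signs of the crossings between two
given strands is unchanged by the braid relations, so for $\gamma$ it is zero. Thus there
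is no shift, and $L_mv=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:braid}]
Let $\beta_0$ be the word $\beta$ with its marks erased. By Lemma~\ref{lm:trivial} we have
$F(\beta_0^{-1}\beta_0)\simeq R$ and $F(\beta\beta_0^{-1})\simeq F(\beta'\beta_0^{-1})$.
Since tensor products preserve $\simeq$,
\[
F(\beta)\simeq F(\beta\beta_0^{-1}\beta_0)\simeq F(\beta'\beta_0^{-1}\beta_0)
\simeq F(\beta').\qedhere
\]
\end{proof}

\subsection{Reidemeister moves for ordinary bimodules}\label{ss:rouquier}
For the reader's convenience we prove Theorem~\ref{th:rouquier}, following the lines
of~\cite[\S3.2]{Ro1}. Nothing from this subsection is used later. We forget $\W$, omit
shifts and write tensor products over $R$ by juxtaposition. Distant crossings involve
disjoint sets of variables, so their complexes commute. Two relations remain.

\subsubsection{Second move}
Write $B=B_i$. Since $R=R^i\oplus R^ix_{i+1}$, the bimodule
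$BB=R\otimes_{R^i}R\otimes_{R^i}R$ is the sum of two copies of $B$, generated by
$e=1\otimes1\otimes1$ and $e'=1\otimes x_{i+1}\otimes1-x_ie$. In the complex
\[
F(\sigma_i\sigma_i^{-1})=[\,B\longrightarrow BB\oplus R\longrightarrow B\,],
\]
the component $B\to BB$ sends $1$ to $e'$, and the component $BB\to B$ sends $e$ to $\pm1$.
Cancelling these two isomorphisms leaves $R$. Exchanging left and right gives the same for
$\sigma_i^{-1}\sigma_i$.

\subsubsection{Third move}
The other variables play no role, so let $n=3$. Let $S\subset R$ be the ring of symmetric
polynomials, and let $A=R^1$. Then $A$ is free over $S$ with basis $1,x_3,x_3^2$. As a left
$A$-module, $B_2$ has the basis $1,x_2,y_3,x_2y_3$. The relation $(y_3-x_2)(y_3-x_3)=0$
shows that $1,y_3,y_3^2,\chi_+(1)$ is another basis, where $\chi_+(1)=y_3-x_2$. Hence, as
$A$-bimodules,
\[
B_2=(A\otimes_SA)\oplus A\chi_+(1),\qquad R=A\oplus A(x_3-x_2).
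\]
The map $\chi_-$ respects these decompositions and is an isomorphism on the second
summands. Applying $R\otimes_A(-)\otimes_AR$, we obtain
\[
B_1B_2B_1=(R\otimes_SR)\oplus E,\qquad B_1B_1=B_1\oplus E',
\]
where the first summands are generated by $1\otimes\dots\otimes1$, and $\chi_-$ identifies
$E$ with $E'$.

Every other term of the cube $F(\sigma_1^{-1}\sigma_2^{-1}\sigma_1^{-1})$ is generated by
$1\otimes\dots\otimes1$, because $R^1$ and $R^2$ together generate $R$. These generators
therefore give a termwise split subcomplex with contractible quotient $[E\to E']$. Inside
this subcomplex, $B_1\subset B_1B_1$ and its image in $B_1\oplus B_1$ form a contractible,
termwise split subcomplex. Dividing by it, we find that the cube is homotopy equivalent to
\[
R\otimes_SR\xrightarrow{\ \left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)\ }
B_1B_2\oplus B_2B_1
\xrightarrow{\ \left(\begin{smallmatrix}-1&\phantom{-}1\\\phantom{-}1&-1\end{smallmatrix}\right)\ }
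B_1\oplus B_2\xrightarrow{\ (1\ 1)\ }R,
\]
with matrices written on the generators. This complex is symmetric in the indices $1$ and
$2$, so $F(\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1})$ is homotopy equivalent to it too.\qed

\section{The link invariant in the derived category}

\subsection{Main theorem}
Let $\beta$ be a word on $n$ strands whose closure has $r$ numbered components. We give the
closure the blackboard framing, so the framing number $f_i(\beta)$ of the $i$-th component
is the sum of the signs of its self-crossings. Mark $\beta$ with variables
$\bl=\lambda_1,\dots,\lambda_r$, placing $\lambda_i$ on the $i$-th component, and set
\[
T(\beta)=(a/t)^{n/2}\,\HH\big(F(\beta)\big).
\]
We regard $T(\beta)$ as an object of the derived category $\D(\U_{\bl})$ of graded
$\U_{\bl}$-modules. Its homology is the triply graded homology of the closure.

\begin{theorem}\label{th:link}
There is a unique map $\Lk\mapsto T(\Lk)$, from framed oriented links with $r$ numbered
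components to isomorphism classes in $\D(\U_{\bl})$, such that $T(\Lk)\cong T(\beta)$
whenever $\Lk$ is the closure of $\beta$. If $\Lk'$ is obtained from $\Lk$ by adding one to
the framing of the $i$-th component, then
\[
T(\Lk')\cong T(\Lk)\tw{-\bpi'(\lambda_i)}.
\]
In particular, the triply graded homology of $\Lk$ is a $\U_{\bl}$-module whose
isomorphism class is an invariant of $\Lk$.
\end{theorem}
\begin{proof}
We use the theorems of Alexander and Markov for links with numbered components
(see~\cite{Bi}, and~\cite{Mu,CE} for the colored version). They say that every oriented
link is a closed braid, and that two braids with isotopic closures are related by moves
\[
\beta_1\beta_2\leftrightarrow\beta_2\beta_1,\qquad
\beta\leftrightarrow\sigma_n^{\pm1}\beta\quad(\beta\text{ on $n$ strands}),
\]
which carry the numbering along. The first move preserves the numbers $f_i$. The second
changes the number of the affected component by $\pm1$. By Theorems~\ref{th:markov1}
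and~\ref{th:markov2} below, the object
\[
T(\beta)\Big\langle\sum_if_i(\beta)\,\bpi'(\lambda_i)\Big\rangle
\]
is therefore an invariant of the unframed link. Twisting it by
$-\sum_if_i\,\bpi'(\lambda_i)$, where the $f_i$ are the framing numbers of $\Lk$, gives a
map with the required properties. The map is unique because any component can be
stabilized after a conjugation, so that every framed link is the closure of a braid.
\end{proof}

\subsection{First Markov move}
\begin{theorem}\label{th:markov1}
Up to isomorphism, $T(\beta)$ depends only on the braid and on the numbering of the
components. Moreover, $T(\beta_1\beta_2)\cong T(\beta_2\beta_1)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:braid} we may change the word that represents the braid, and we may move
marks along strands. By (K1) a mark may pass from the $j$-th point of the right end to the
$j$-th point of the left end. These steps take a mark to any point of its component, which
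proves the first claim.

Let $M$ be a term of $F(\beta_1)$, with left and right variables $\bx,\by$, and let $N$ be
a term of $F(\beta_2)$, with variables $\bz,\bw$. Both are free on each side. Hence each of
the sequences $\by-\bz$ and $\bw-\bx$ is regular on $M\otimes_{\Q}N$, and the quotients are
$M\otimes_RN$ and $N\otimes_RM$. By (K2) we get isomorphisms
\[
\HH(M\otimes_RN)\longleftarrow H\big(K_{\by-\bz,\,\bw-\bx}(M\otimes_{\Q}N)\big)
\longrightarrow\HH(N\otimes_RM).
\]
They commute with $\W$ and with the marks, and they are natural in $M$ and $N$. With the
usual sign for exchanging two complexes, they identify $T(\beta_1\beta_2)$ with
$T(\beta_2\beta_1)$.
\end{proof}

\subsection{Second Markov move}
\begin{theorem}\label{th:markov2}
Let $\beta$ be a word on $n$ strands whose $n$-th strand belongs to the $i$-th component.
Then $T(\sigma_n^{\pm1}\beta)\cong T(\beta)\tw{\mp\bpi'(\lambda_i)}$.
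\end{theorem}

From now on $R$ has $n+1$ variables. Let $M$ be an equivariant bimodule in $n$ variables.
Adding a straight strand turns it into the $R$-bimodule $N=M[u]$, on which
$x_{n+1}=y_{n+1}=u$. For an equivariant $R$-bimodule $Y$ put $h(Y)=\HH(Y\otimes_RN)$.

\begin{lemma}\label{lm:markov}
There are exact sequences of $\W$-modules, natural in the underlying bimodule of $M$,
\begin{gather*}
0\longrightarrow q^2h(R)\xrightarrow{\ \chi_+\ }h(B_n)\tw{-\bpi^n}\longrightarrow
\HH(M)\tw{-\bpi'(x_n)}\longrightarrow0,\\
0\longrightarrow h(B_n)\xrightarrow{\ \chi_-\ }h(R)\longrightarrow
a^{-1}q^2\,\HH(M)\tw{\bpi'(x_n)}\longrightarrow0.
\end{gather*}
\end{lemma}
\begin{proof}
The sequences~\eqref{eq:plus} and~\eqref{eq:minus} end in free right $R$-modules, so they
stay exact after tensoring with $N$. By (K3) they give long exact sequences for $h$. We
show that these break into short ones.

The composition $\chi_-\chi_+$ is multiplication by $x_{n+1}-x_n$. It acts on
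\[
h(R)=\HH(M)[u]\otimes\Lambda[\theta_{n+1}]
\]
as the monic polynomial $u-x_n$, which is injective. So $h(\chi_+)$ is injective, and the
long exact sequence of~\eqref{eq:plus} reduces to
\begin{equation}\label{eq:short1}
0\longrightarrow q^2h(R)\tw{\bpi^n}\xrightarrow{\ \chi_+\ }h(B_n)
\xrightarrow{\ \varphi\ }h(X_n)\longrightarrow0.
\end{equation}

The composition $\psi\varphi$ is multiplication by $y_{n+1}-x_{n+1}$ on $B_n$. Since
$x_{n+1}=y_{n+1}$ on $N$, it induces multiplication by $y_{n+1}-x_{n+1}$ on
$B_n\otimes_RN$. Hence $h(\psi)h(\varphi)=0$ by (K1). But $h(\varphi)$ is onto
by~\eqref{eq:short1}, so $h(\psi)=0$. The long exact sequence of~\eqref{eq:minus} reduces
to
\begin{equation}\label{eq:short2}
0\longrightarrow h(B_n)\xrightarrow{\ \chi_-\ }h(R)\longrightarrow
a^{-1}q^2\,h(X_n)\tw{\bpi^n}\longrightarrow0,
\end{equation}
where the last map is the connecting homomorphism.

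It remains to find $h(X_n)$. The bimodule $X_n\otimes_RN$ is $M[u]$ with the left actions
of $x_n$ and $x_{n+1}$ exchanged. On it $y_{n+1}-x_{n+1}$ acts as $u-x_n^M$, where $x_n^M$
is the left action on $M$. This polynomial is monic, hence a non-zero-divisor. The quotient
by it is $M$, with both $x_n$ and $x_{n+1}$ acting as $x_n^M$. By (K2) we get
$h(X_n)\cong\HH(M)$, and this isomorphism turns $\bpi^n$ into $\bpi'(x_n)$. Substituting
it into~\eqref{eq:short1} and~\eqref{eq:short2}, and twisting the former by $-\bpi^n$,
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:markov2}]
By Theorem~\ref{th:markov1} we may place $\lambda_i$ at the left end of the $n$-th strand
of $\beta$, so that $\lambda_i=x_n$ on $F(\beta)$. We keep all the marks of $\beta$ in
$\sigma_n^{\pm1}\beta$. Apply Lemma~\ref{lm:markov} to the terms of $F(\beta)$. By
naturality we get two short exact sequences of complexes of $\U_{\bl}$-modules.

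By~\eqref{eq:F}, the complex $\HH(F(\sigma_n^{\pm1}\beta))$ is a shifted cone of
$h(\chi_\pm)$. The cone of an injective map is quasi-isomorphic to the cokernel. The total
shift is $(at)^{-1/2}\,t$ for the positive crossing and $(at)^{1/2}q^{-2}\cdot a^{-1}q^2$
for the negative one, and both equal $(t/a)^{1/2}$. Thus
\[
\HH\big(F(\sigma_n^{\pm1}\beta)\big)\cong
(t/a)^{1/2}\,\HH\big(F(\beta)\big)\tw{\mp\bpi'(\lambda_i)}
\]
in $\D(\U_{\bl})$. Shifting by $(a/t)^{(n+1)/2}$ gives the theorem.
\end{proof}

\begin{remark}
We never divided by an integer, and all formulas remain valid for $m=-1$, with
$\pi_{-1}=\pi'_{-1}=0$. So the same proof gives Theorems~\ref{th:braid} and~\ref{th:link}
over $\mathbb{Z}$, and for the larger Lie algebra that includes $L_{-1}=d/dx$.
\end{remark}

\end{document}
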